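# The randomness complexity of $t$-private parity is $\Theta(t^2+t\log n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many random bits do $n$ parties need to compute the XOR of their input bits so that no $t$ of them learn anything beyond the result? This question goes back to Kushilevitz and Mansour (1996). We show that the answer is $\Theta(t^2+t\log n)$ for all $2\le t\le n-2$, improving both the known upper bound and the known lower bound. The lower bound holds for every Boolean function that depends on all its variables. If inputless helper parties are allowed, we match it for every such function with polynomial-size circuits.

## 1. Introduction

Let $\mathrm{Rand}_t(f)$ be the least worst-case number of random bits used by a perfectly $t$-private protocol for $f:\{0,1\}^n\to\{0,1\}$, where each of $n$ parties holds one bit. Call $f$ *nondegenerate* if it depends on all $n$ variables. Logarithms are base 2, and $\binom{M}{\le s}=\sum_{j\le s}\binom Mj$.

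### Previous results

The following are the best bounds I know of. The literature is cited from memory.

- Kushilevitz and Mansour [KM] proved that $\mathrm{Rand}_t(\mathrm{XOR}_n)$ is $\Omega(t)$ and $O(t^2\log(2n/t))$.
- Gál and Rosén [GR] proved a lower bound of $\Omega(\log n)$ for XOR when $t\ge2$. They obtained $\Omega(t\log(n/t))$ only for a restricted class of protocols.
- Goyal, Ishai and Song [GIS] proved $\Omega(t^2)$ for XOR and extended it to symmetric functions. They also showed that, with helpers, circuits of size $S$ can be evaluated using $O(t^2\log S)$ random bits.
- Without helpers, Canetti, Kushilevitz, Ostrovsky and Rosén [CKOR] evaluated such circuits using $O(t^2\log n+(S/n)t^5\log t)$ random bits.

Thus the complexity of XOR was known up to a constant factor only for $t=O(1)$ and $t=\Omega(n)$. At $t=\log n$, for example, it lay between $\log^2n$ and $\log^3n$.

### New results

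**Theorem 1 (lower bounds).** Let $f$ be nondegenerate and $2\le t\le n-2$. Suppose a $t$-private protocol for $f$, with any number of helpers, uses $d$ random bits. Then:

**(a)** $\displaystyle 2^d\ge\binom{\lfloor n/4\rfloor-1}{\le\lfloor t/2\rfloor}$. This holds even if a trusted dealer supplies the randomness.

**(b)** Without a dealer, $d\ge u(u+1)/2$, where $u=\min\{t,\lfloor(n-1)/2\rfloor\}$.

**Theorem 2 (parity).** For $2\le t\le n-2$,
$$\mathrm{Rand}_t(\mathrm{XOR}_n)\le\Big(t+\Big\lceil\sqrt{(t-1)\log n+t+\log(9t)}\,\Big\rceil\Big)^2 .$$

**Theorem 3 (circuits).** Let $f$ have a fan-in-two circuit of size $S\ge n$. With $N\ge\max\{n,(3t+2)(3t+3)\}$ parties in total, $f$ can be computed $t$-privately using
$$O\big(t^2\lceil t^2S/N\rceil+t\log N\big)$$
random bits.

**Corollary 4 (tight bounds).** Let $2\le t\le n-2$.

1. $\mathrm{Rand}_t(\mathrm{XOR}_n)=\Theta(t^2+t\log n)$, with absolute constants.
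2. $\mathrm{Rand}_2(\mathrm{XOR}_n)=(1+o(1))\log n$.
3. With helpers, every nondegenerate function with polynomial-size circuits has randomness complexity $\Theta(t^2+t\log n)$.
4. Without helpers, every nondegenerate function with linear-size circuits has $\mathrm{Rand}_t(f)=\Theta(t\log n)$ for $t\le(\log n)^{1/3}$. This includes AND, majority and every nonconstant symmetric function.

The main new results are Theorems 1(a), 2 and 3. Theorem 1(b) adapts the argument of [GIS] to all nondegenerate functions. For AND with constant $t$, I know of no earlier lower bound that grows with $n$.

### The idea taken from the source

Kerenidis, Rosén and Urrutia [KRU] bound randomness by asking what a party would learn if all private coins were revealed. This *public information cost* must be large, and privacy forces the coins to hide it. They treat only $t=1$, and for one-bit inputs their bound is less than one bit.

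We apply their measure to a set of about half the parties and show that it is at least $n/4$. Such a set has no privacy guarantee, so their entropy comparison no longer applies. We replace it with a dimension argument that needs privacy only for the small subsets of this set.

The upper bounds come from a separate observation. In [KM], each source of randomness is strong enough to protect against all coalitions by itself. It suffices for the honest sources to do so jointly.

## 2. Model

We use the standard synchronous model with private channels and semi-honest parties. There are $N\ge n$ parties. Party $i\le n$ holds $x_i$, and the others are *helpers* without input.

In each round, each party sends each other party a possibly empty string. This string is determined by the sender's input, its random tape $r_i$, and the messages it received in earlier rounds. The communication pattern may therefore depend on inputs and coins. Every execution ends with all parties outputting $f(x)$. The lower bounds also cover protocols in which only one party gets the output, since that party can announce it.

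A party's *view* consists of its input, its tape and its received messages. A protocol is *$t$-private* if, for each set $T$ of at most $t$ parties, the distribution of their joint view depends only on $x_T$ and $f(x)$.

A protocol *uses $d$ random bits* if the tapes are independent and uniform, and at most $d$ bits are read in total in every execution. We may then truncate each tape to $d$ bits. In the *dealer* variant, the tuple of tapes is instead an arbitrary function of $d$ uniform bits. A tuple of tapes is *legal* if it has positive probability. There are finitely many executions, and we pad them to the same number of rounds.

We write:

- $\Pi$ for the full transcript;
- $\Pi_{ij}$ for the round-by-round communication between $i$ and $j$, in both directions;
- $\Pi_i=(\Pi_{ij})_{j\ne i}$ and $\Pi_T=(\Pi_i)_{i\in T}$;
- $x^{\oplus i}$ for $x$ with bit $i$ flipped.

The view of $T$ determines $\Pi_T$. On a fixed input, the execution is a decision tree of depth at most $d$ in the coins. Hence
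$$\text{on each input, $\Pi$ takes at most $2^d$ values.}\tag{1}$$

## 3. Proof of Theorem 1(a)

### 3.1 The transcript determines the input

Say that a local transcript $\tau$ of party $i$ *fits* $(b,r_i)$ if party $i$, with input $b$ and tape $r_i$, produces the outgoing messages of $\tau$ when fed the incoming ones.

We use the usual cut-and-paste property. If $\Pi_i(x,r)$ fits $(b,r_i')$, then replacing $(x_i,r_i)$ by $(b,r_i')$ changes no message, by induction on rounds. In particular, it changes no other party's output.

**Lemma 5.** Consider a 1-private protocol for a nondegenerate $f$. Let $i\le n$, let $r$ be legal, and let $\tau=\Pi_i(x,r)$. Then $\tau$ does not fit $(1-x_i,r_i)$. If the tapes are independent, $\tau$ does not fit $(1-x_i,r_i')$ for any $r_i'$.

Related statements for three parties appear in [DPP].

*Proof.* Suppose $\tau$ fits $(1-x_i,r_i')$, where either $r_i'=r_i$ or the tapes are independent. In both cases, exchanging $r_i$ and $r_i'$ preserves legality.

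Cut-and-paste gives $f(x^{\oplus i})=f(x)$. Call this value $c$. Name the two tapes $r_i^0,r_i^1$ according to the input bit they accompany. For each $b\in\{0,1\}$, the triple $(b,r_i^b,\tau)$ then occurs with positive probability on an input with value $c$.

Since $f$ is Boolean and depends on variable $i$, there is an input $z$ with $f(z)=c\ne f(z^{\oplus i})$. Put $b=z_i$. By privacy for party $i$, the triple $(b,r_i^b,\tau)$ occurs in some execution on $z$. In that execution, replace $(b,r_i^b)$ by $(1-b,r_i^{1-b})$. The other parties still output $c$, although the input is now $z^{\oplus i}$. This contradicts correctness. ∎

### 3.2 Some set has large public information cost

Let $X$ be uniform on $\{0,1\}^n$ and let $R$ be the tuple of tapes. For a set $P$ of parties, define
$$\mathrm{PIC}(P)=I(X_{-P};\Pi_PR_{-P}\mid X_PR_P)=H(\Pi_P\mid X_PR).$$
The equality holds because $R$ is independent of $X$ and $(X,R)$ determines $\Pi$. The measure of [KRU] is $\sum_i\mathrm{PIC}(\{i\})$. As in their parity bound, we charge information to the recipient of each message.

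**Lemma 6.** Some set $P$ has $\mathrm{PIC}(P)\ge n/4$.

*Proof.* Order the message slots (round, sender, recipient) lexicographically. Let $M_1,M_2,\dots$ be their contents, and put $h_\ell=H(M_\ell\mid M_{<\ell}R)$. By Lemma 5, $(\Pi,R)$ determines $X$. Therefore
$$\sum_\ell h_\ell=H(\Pi\mid R)=n.$$

Fix values of $R$ and $M_{<\ell}$. Each message in this prefix constrains only its sender's input, so the consistent inputs form a product set. The input bits are thus conditionally independent. Moreover, $M_\ell$ is now a function of its sender's input alone. So if the sender is outside $P$, then
$$H(M_\ell\mid M_{<\ell}X_PR)=h_\ell.$$

Let $\mathrm{In}(P)$ be the set of slots with sender outside $P$ and recipient in $P$. By the chain rule, and because conditioning does not increase entropy,
$$\mathrm{PIC}(P)\ge H\big((M_\ell)_{\ell\in \mathrm{In}(P)}\mid X_PR\big)\ge\sum_{\ell\in \mathrm{In}(P)}H(M_\ell\mid M_{<\ell}X_PR)=\sum_{\ell\in \mathrm{In}(P)}h_\ell .$$
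For a uniformly random set $P$, each slot lies in $\mathrm{In}(P)$ with probability $1/4$. The last sum therefore has expectation $n/4$. ∎

### 3.3 From public information to randomness

**Lemma 7.** Let $(\mu_z)$ be a family of distributions on a finite product set, all with the same marginal on each set of at most $2s$ coordinates. Suppose the union $\Omega$ of their supports has size at least $2^M$, for an integer $M\ge0$. Then every $\mu_z$ has support of size at least $\binom M{\le s}$.

The first step below is the squaring argument behind Rao's bound for orthogonal arrays. The second is a known dimension bound (see [KS, BHL]), whose proof we include.

*Proof.* Let $J$ be the real vector space of functions on $\Omega$ spanned by functions of at most $s$ coordinates.

*Step 1: $|\operatorname{supp}\mu_z|\ge\dim J$.* Suppose $g\in J$ vanishes on $\operatorname{supp}\mu_z$. The function $g^2$ is a sum of functions of at most $2s$ coordinates. Hence, for every $z'$,
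$$\mathbb E_{\mu_{z'}}[g^2]=\mathbb E_{\mu_z}[g^2]=0.$$
So $g$ vanishes on all of $\Omega$. Restriction to $\operatorname{supp}\mu_z$ is therefore injective on $J$.

*Step 2: $\dim J\ge\binom M{\le s}$.* Encode each coordinate by a fixed-length binary string, and call the resulting bits $w_1,w_2,\dots$. Order the monomials $w^I=\prod_{a\in I}w_a$ by the integer $\sum_{a\in I}2^a$. Let $\mathcal F$ consist of those $I$ for which $w^I$, as a function on $\Omega$, is not a linear combination of earlier monomials. These monomials form a basis of $\mathbb R^\Omega$, so $|\mathcal F|\ge2^M$.

The family $\mathcal F$ is closed under taking subsets. Indeed, if $w^I$ is a combination of earlier monomials and $a\notin I$, then multiplying by $w_a$ and using $w_a^2=w_a$ expresses $w^{I\cup\{a\}}$ through earlier monomials.

Monomials of degree at most $s$ belong to $J$. So it suffices to find $\binom M{\le s}$ sets of size at most $s$ in $\mathcal F$. If $\mathcal F$ has at most $\binom Mk$ sets of size $k$ for every $k>s$, this follows by subtraction from $2^M$. Otherwise, $\mathcal F$ has more than $\binom Mk$ sets of some size $k>s$, and there are two cases.

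- If $k>M$, the subsets of one such set suffice.
- If $k\le M$, apply the Kruskal–Katona theorem: a family of at least $\binom Mk$ sets of size $k$ has at least $\binom Mj$ distinct subsets of size $j$, for every $j\le k$. ∎

**Proof of Theorem 1(a).** Take $P$ from Lemma 6. There are values $\xi$ and $r$ such that
$$H(\Pi_P\mid X_P=\xi,\ R=r)\ge n/4.$$
Thus $\Pi_P(x,r)$ takes at least $2^{n/4}$ values as $x$ ranges over inputs with $x_P=\xi$. For some $c\in\{0,1\}$, it takes at least $2^{n/4-1}$ values on
$$Z=\{x: x_P=\xi,\ f(x)=c\}.$$

For $x\in Z$, let $\mu_x$ be the distribution of $(\Pi_i)_{i\in P}$ on input $x$ with random tapes, regarded as having one coordinate per party. By privacy, these distributions have the same marginal on each set of at most $t$ coordinates. The union of their supports contains all the values just counted.

Apply Lemma 7 with $s=\lfloor t/2\rfloor$ and $M=\lfloor n/4\rfloor-1$, and then use (1). ∎

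## 4. Proof of Theorem 1(b)

Following [GIS], we treat the communication on a party's links as a secret sharing of its input.

**Lemma 8.** Let $\mu,\nu$ be distributions on a finite product set with disjoint supports and equal marginals on each set of at most $k$ coordinates. Then $|\operatorname{supp}\mu|\ge2^k$.

*Proof.* The case $k=0$ is trivial. If $k\ge1$, then $\mu$ is not a point mass, since otherwise $\nu=\mu$. So some coordinate takes two different values under $\mu$. Conditioning both distributions on either value gives a pair satisfying the hypothesis for $k-1$. Induction finishes the proof. ∎

Call an index $i\le n$ *hidden at $x$* if, for every set $B$ of at most $u$ parties with $i\notin B$, there is an input $x^B$ that agrees with $x$ on $B$, differs from $x$ at $i$, and satisfies $f(x^B)=f(x)$.

**Claim.** Some input has at least $u$ hidden indices.

*Proof.* Call $i$ *sensitive* at $x$ if $f(x^{\oplus i})\ne f(x)$. An insensitive index is hidden, so we are done if some input has $u$ insensitive indices.

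Otherwise, every input has at least $n-u+1\ge u+2$ sensitive indices. In this case sensitive indices are hidden too. Given a sensitive $i$ at $x$ and a set $B$, flip $i$, and then flip an index outside $B\cup\{i\}$ that is sensitive at $x^{\oplus i}$. ∎

Fix such an input $x$, and rename the parties so that $1,\dots,u$ are hidden. Fix $i\le u$, let $A=\{1,\dots,i-1\}$, and let $x'=x^A$, where superscripts refer to the hidden index $i$.

Let $\tau$ be a possible value of $\Pi_A$ on $x$. By privacy, it has the same probability on $x'$. Let $\mu$ and $\nu$ be the distributions of $(\Pi_{ij})_{j\ne i}$, conditioned on $\Pi_A=\tau$, on inputs $x$ and $x'$ respectively. Their supports are disjoint by Lemma 5.

Take a set $C$ of at most $u-i+1$ parties other than $i$, and put $B=A\cup C$. The random variable
$$\big(\Pi_A,(\Pi_{ij})_{j\in C}\big)$$
is a function of $\Pi_B$, so it has the same distribution on $x$ and $x^B$. It is also a function of $\Pi_{A\cup\{i\}}$, so it has the same distribution on $x^B$ and $x'$. Hence $\mu$ and $\nu$ have the same marginal on $C$.

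By Lemma 8, each possible value of $(\Pi_1,\dots,\Pi_{i-1})$ on $x$ has at least $2^{u-i+1}$ extensions by a value of $\Pi_i$. Multiplying over $i=1,\dots,u$ gives at least $2^{u(u+1)/2}$ transcripts on $x$. Now use (1). ∎

## 5. Removing a dealer

All linear algebra from here on is over $\mathbb F_2$. We first design protocols with an ideal dealer whose randomness is free, and then replace the dealer by parties holding short seeds. Using several sources of limited independence in this way goes back to [KM, CKOR]. The saving here comes from condition (2) below.

An *ideal protocol* is specified using a finite-dimensional space $E$ and subspaces $D_i\subseteq U_i\subseteq E$, which do not depend on the input. The dealer chooses a uniform linear functional $\rho:E\to\mathbb F_2$ and gives party $i$ its restriction $\rho|_{D_i}$. The parties then act deterministically. We require that:

- the protocol is correct for every $\rho$ and is $t$-private;
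- the view of party $i$ is a function of $x$ and $\rho|_{U_i}$.

Write $D_T=\sum_{i\in T}D_i$ and $U_T=\sum_{i\in T}U_i$.

**The real protocol.** Fix linear maps $A_1,\dots,A_m:E\to\mathbb F_2^\ell$, where $t\le m\le N$. These maps are part of the protocol's description.

1. Each party $j\le m$ chooses a uniform seed $s_j\in\mathbb F_2^\ell$ and defines $\rho_j(v)=\langle A_jv,s_j\rangle$.
2. It sends $\rho_j|_{D_i}$ to each party $i$.
3. The parties run the ideal protocol with $\rho=\sum_j\rho_j$.

This protocol is always correct and uses $m\ell$ random bits. Call the maps *good for $T$* if
$$\text{for every }v\in U_T\setminus D_T\text{ there is }j\in[m]\setminus T\text{ with }A_jv\notin A_jD_T.\tag{2}$$

**Lemma 9.** Let $|T|\le t$.

**(i)** If the maps are good for $T$, the real protocol is perfectly private against $T$.

**(ii)** Suppose $\dim D_T\le a\le\ell$ and $\dim(U_T/D_T)\le b$. Independent uniformly random maps fail to be good for $T$ with probability at most $2^{\,b-(\ell-a)(m-t)}$.

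*Proof.* (i) In steps 1 and 2, the coalition sees exactly
$$W=\big((s_j)_{j\in[m]\cap T},\ (\rho_j|_{D_T})_{j\in[m]\setminus T}\big).$$
The distribution of $W$ does not depend on $x$, and $W$ determines $\rho|_{D_T}$. Given $W$, the seeds $s_j$ with $j\notin T$ are independent and uniform on cosets of $(A_jD_T)^\perp$.

Condition (2) says that the map
$$U_T/D_T\longrightarrow\bigoplus_{j\in[m]\setminus T}\mathbb F_2^\ell/A_jD_T$$
induced by the $A_j$ is injective. Its dual is therefore surjective. The dual sends $(\sigma_j)\in\bigoplus_j(A_jD_T)^\perp$ to the functional $v\mapsto\sum_j\langle A_jv,\sigma_j\rangle$ on $U_T/D_T$.

It follows that, given $W$, the functional $\rho|_{U_T}$ is uniform among the extensions of $\rho|_{D_T}$. This is also its conditional distribution in the ideal protocol. So, given $W$, the coalition's view in step 3 is distributed as its ideal view conditioned on $\rho|_{D_T}$. Since $\rho|_{D_T}$ is part of the ideal view, ideal privacy implies that this conditional distribution depends only on $x_T$ and $f(x)$.

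(ii) Fix a nonzero coset $v+D_T$. We have $A_jv\in A_jD_T$ exactly when $A_j$ maps some element of this coset to zero. The coset has at most $2^a$ elements, all nonzero, so this has probability at most $2^{a-\ell}$. These events are independent for the at least $m-t$ indices $j\notin T$. Take a union bound over the at most $2^b$ cosets. ∎

## 6. Proof of Theorem 2

**The ideal protocol.** We use the standard *masked chain*. Let $E$ have basis $e_1,\dots,e_{n-1}$, put $e_0=e_n=0$, and write $\beta_i=\rho(e_i)$. Party $i$ gets $\beta_{i-1}+\beta_i$ from the dealer. Starting from $y_0=0$, party $i$ computes
$$y_i=y_{i-1}+x_i+(\beta_{i-1}+\beta_i)=x_1+\dots+x_i+\beta_i$$
and passes it to the next party. Party $n$ announces $y_n=\mathrm{XOR}_n(x)$.

On every input, $y_1,\dots,y_{n-1}$ are independent uniform bits. Since $\beta_{i-1}+\beta_i=y_{i-1}+y_i+x_i$, a coalition's view is a function of these bits, its inputs and the output. So the ideal protocol is private.

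We may take
$$D_i=\operatorname{span}(e_{i-1}+e_i),\qquad U_i=\operatorname{span}(e_{i-1},e_i).$$
Lemma 9(ii) then applies with $a=b=t$.

**Choosing the maps.** Put
$$w=\Big\lceil\sqrt{(t-1)\log n+t+\log(9t)}\,\Big\rceil,\qquad m=\ell=t+w.$$

Suppose first that $m\le n$, and choose the maps at random. For each nonempty $T$ of size at most $t$, let $\mathcal B_T$ be the event that they are not good for $T$. Then
$$\Pr[\mathcal B_T]\le2^{t-w^2}\le\frac1{9t\,n^{t-1}}.$$

The event $\mathcal B_T$ depends only on the columns $A_je_{i-1}$ and $A_je_i$ with $i\in T$. It shares a column with $\mathcal B_{T'}$ only if $T'$ contains an index at distance at most one from an index of $T$. There are at most $3t\,n^{t-1}$ such sets $T'$, including $T$ itself.

The Lovász local lemma states that events of probability at most $p$, each mutually independent of all but $\Delta$ others, can be avoided simultaneously if $ep(\Delta+1)\le1$. Here $ep(\Delta+1)\le e/3<1$. So some choice of maps is good for every $T$. By Lemma 9(i), this gives a $t$-private protocol using $(t+w)^2$ random bits.

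If $m>n$, use the following standard protocol instead. Each pair of parties shares a random bit, and each party announces the sum of its input and all its shared bits. Given any coalition's shared bits, the other parties' announcements are uniform subject to their sum. That sum is determined by the output and the coalition's data. The protocol is therefore private, and it uses $\binom n2\le(t+w)^2$ random bits. ∎

## 7. Proof of Theorem 3

We construct an ideal protocol in which every view depends on few linear forms in the dealer's bits. Multiplication through products of additive shares is as in [ISW]. Making each intermediate value depend on little randomness is a theme of [CKOR] and of work on private circuits, including [GIS2].

At a constant-factor cost in $S$, assume that:

- the circuit has $S$ nodes, counting inputs;
- each gate is a NOT, or a NAND of two distinct nodes;
- each node feeds at most two gates, and the output node feeds none.

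Let $\mathrm{val}_v$ be the value of node $v$ on input $x$. Put $k=3t+1$.

**Shares.** For each non-output node $v$, the dealer chooses independent uniform masks $\alpha_{v,1},\dots,\alpha_{v,k}$. Define
$$\alpha_{v,0}=\mathrm{val}_v+\alpha_{v,1}+\dots+\alpha_{v,k}.$$
For the output node, define $\alpha_{v,0}=f(x)$.

Each $\alpha_{v,0}$ is the sum of a list of *terms*. The list begins as follows.

| Node $v$ | Initial terms |
|---|---|
| input $i$ | $x_i$ |
| NOT of $a$ | $1,\alpha_{a,0},\dots,\alpha_{a,k}$ |
| NAND of $a,b$ | $1$, then $\alpha_{a,p}\alpha_{b,q}$ for $0\le p,q\le k$ in lexicographic order |

Unless $v$ is the output, the list ends with $\alpha_{v,1},\dots,\alpha_{v,k}$. Each list has at most $L=(k+1)(k+2)\le N$ terms.

Assign the term $x_i$ to party $i$. Assign all other terms to the parties cyclically, list by list. Apart from the terms $x_i$, a party holds at most one term of each list. In total it holds at most $Q=\lceil LS/N\rceil+1$ terms.

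**The ideal protocol.** Process the nodes in topological order. The holder of a term gets the masks occurring in it from the dealer. If the term involves $\alpha_{a,0}$, the holder receives that bit from the holder of the last term of $a$'s list.

The holders add the terms $z_1,\dots,z_h$ of the current list by a masked chain. This uses fresh dealer bits $\beta_1,\dots,\beta_{h-1}$, with $\beta_0=\beta_h=0$. The holder of $z_j$ gets $\beta_{j-1}+\beta_j$, receives $y_{j-1}$ (with $y_0=0$), and computes
$$y_j=z_1+\dots+z_j+\beta_j.$$
The last holder obtains $y_h=\alpha_{v,0}$. At the output node, it announces this value.

We regard all the dealer's bits as the values of $\rho$ on a basis of $E$.

**Privacy.** Let $|T|\le t$. The masks of a node occur in at most three lists, and each term contains at most one of them. So $T$ is given at most $3t<k$ masks of each node.

Consequently, on every input, the following bits are jointly uniform:

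- the masks $\alpha_{v,p}$, $p\ge1$, given to $T$;
- all $\alpha_{v,0}$ for non-output nodes, since each is padded by its own mask not given to $T$;
- all intermediate chain values $y_j$, $1\le j<h$, since each is padded by its own $\beta_j$.

These bits, together with $x_T$ and $f(x)$, determine all terms held by $T$ and all messages it receives from other parties. They also determine its remaining dealer bits, through $\beta_{j-1}+\beta_j=y_{j-1}+y_j+z_j$. Hence the ideal protocol is $t$-private.

**Dimension of the views.** Each share $\alpha_{a,p}$, and each prefix sum $\sum_{p'\le p}\alpha_{a,p'}$, is a function of $x$ and one fixed linear form in the dealer's bits.

In a NAND list, the partial sum through the term $(p,q)$ is
$$1+\Big(\sum_{p'<p}\alpha_{a,p'}\Big)\mathrm{val}_b+\alpha_{a,p}\sum_{q'\le q}\alpha_{b,q'}.$$
This is a function of $x$ and three fixed linear forms. Every other partial sum, in any list, is a function of $x$ and at most one form. Thus each chain value $y_j$ depends on $x$ and at most four forms.

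For each term it holds, a party receives at most two shares, one bit $\beta_{j-1}+\beta_j$, and one chain value. The final announcement depends only on $x$. We may therefore take $\dim U_i\le7Q$.

**Removing the dealer.** Apply Lemma 9 with
$$a=b=7Qt,\qquad m=2t,\qquad \ell=7Qt+7Q+\lceil\log N\rceil+1.$$
The failure probability for each coalition is at most $(2N)^{-t}$. There are at most $N^t$ nonempty coalitions of size at most $t$, so some choice of maps is good for all of them. The resulting protocol uses
$$m\ell=O(t^2Q+t\log N)=O\big(t^2\lceil t^2S/N\rceil+t\log N\big)$$
random bits. ∎

## 8. Proof of Corollary 4

We first show that Theorem 1 gives $d=\Omega(t^2+t\log n)$ for every nondegenerate $f$.

Since $t\le n-2$, we have $u\ge t/2$, so part (b) gives $d\ge t^2/8$. This suffices if $t\ge\log n$ or if $n$ is bounded. Otherwise, put $s=\lfloor t/2\rfloor\ge t/3$. For large $n$, part (a) gives
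$$d\ge s\log\frac{\lfloor n/4\rfloor-1}{s}\ge\frac t6\log n.$$
The larger of these two bounds is $\Omega(t^2+t\log n)$.

The four statements now follow.

1. Theorem 2 gives the matching upper bound $O(t^2+t\log n)$.
2. For $t=2$, Theorems 1(a) and 2 give
$$\log\lfloor n/4\rfloor\le \mathrm{Rand}_2(\mathrm{XOR}_n)\le\log n+O(\sqrt{\log n}).$$
3. Take $N=(3t+2)(3t+3)S$ in Theorem 3. The cost is $O(t^2+t\log S)$, which is $O(t^2+t\log n)$ for polynomial $S$.
4. Take $N=n$ and $S=O(n)$ in Theorem 3, whose hypothesis holds for large $n$. The cost is $O(t^4+t\log n)$, which is $O(t\log n)$ when $t^3\le\log n$. ∎

**Scope.** The results concern perfect privacy, perfect correctness and worst-case randomness, as in the original problem. Like the protocol of [KM], ours use fixed matrices whose existence is proved probabilistically. I do not give an explicit construction of these matrices.

## References

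- **[BHL]** I. Ben-Eliezer, R. Hod, S. Lovett. Random low-degree polynomials are hard to approximate. *Computational Complexity*, 2012.
- **[CKOR]** R. Canetti, E. Kushilevitz, R. Ostrovsky, A. Rosén. Randomness versus fault-tolerance. *J. Cryptology*, 2000.
- **[DPP]** D. Data, V. Prabhakaran, M. Prabhakaran. Communication and randomness lower bounds for secure computation. *IEEE Trans. Inf. Theory*, 2016.
- **[GIS]** V. Goyal, Y. Ishai, Y. Song. Tight bounds on the randomness complexity of secure multiparty computation. CRYPTO 2022.
- **[GIS2]** V. Goyal, Y. Ishai, Y. Song. Private circuits with quasilinear randomness. EUROCRYPT 2022.
- **[GR]** A. Gál, A. Rosén. $\Omega(\log n)$ lower bounds on the amount of randomness in 2-private computation. *SIAM J. Comput.*, 2005.
- **[ISW]** Y. Ishai, A. Sahai, D. Wagner. Private circuits: securing hardware against probing attacks. CRYPTO 2003.
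- **[KM]** E. Kushilevitz, Y. Mansour. Randomness in private computations. PODC 1996; *SIAM J. Discrete Math.*, 1997.
- **[KRU]** I. Kerenidis, A. Rosén, F. Urrutia. Multi-party protocols, information complexity and privacy. arXiv, 2016 (the source paper).
- **[KS]** P. Keevash, B. Sudakov. Set systems with restricted cross-intersections and the minimum rank of inclusion matrices. *SIAM J. Discrete Math.*, 2005.
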